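\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sh}{\widehat{S}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Thm}{\bf Theorem}[section]
\newtheorem{Lem}[Thm]{\bf Lemma}
\newtheorem{Prop}[Thm]{\bf Proposition}
\newtheorem{Cor}[Thm]{\bf Corollary}
\newtheorem{Rem}[Thm]{\bf Remark}

\title{Bounds for multiplicities and embedded components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R=S/I$ be a graded quotient of a polynomial ring, with maximal shifts $M_i$, and let $a_j(R)$ be its arithmetic degree in codimension $j$. We prove that
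$\sum_j j!\,a_j(R)/(M_1\cdots M_j)\leq 1$.
The first nonzero term alone gives the upper bound in the multiplicity conjecture of Herzog, Huneke and Srinivasan. We also determine the best bound for the arithmetic degrees of a module that can be read off its Betti table, up to scaling. Finally, the inequality extends to modules of arbitrary projective dimension over complete intersections, whereas over Cohen-Macaulay rings it fails already in codimension $2$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is an arbitrary field, $S=K[x_1,\ldots,x_n]$ is standard graded, and modules are finitely generated. Let $A$ be a standard graded $K$-algebra of dimension $n$, and let $N\neq 0$ be a graded $A$-module with minimal graded free resolution
$$
\cdots\to\bigoplus_{k\in\Z}A(-k)^{\beta_{1,k}(N)}\to\bigoplus_{k\in\Z}A(-k)^{\beta_{0,k}(N)}\to 0 .
$$
The main case is $A=S$ and $N=R=S/I$. We write $e(N)$ for the multiplicity, $\beta_0(N)$ for the minimal number of generators, and
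$$
M_i=\max\{k\in\Z\colon \beta_{i,k}(N)\neq 0\}\qquad(i\leq\projdim(N))
$$
for the maximal shifts. The resolution is {\it pure} if each of its terms is generated in a single degree.

Huneke and Miller \cite{HuMi} showed that $e(R)=M_1\cdots M_c/c!$ if $R$ is Cohen-Macaulay of codimension $c$ with a pure resolution. Herzog, Huneke and Srinivasan conjectured that this number is an upper bound for every $R$ (see \cite{HeSr}). R\"omer \cite{Ro} proved this for $c=2$ and for componentwise linear ideals. The general case was settled by Eisenbud and Schreyer \cite{ES} and by Boij and S\"oderberg \cite{BS08,BS12}:

\begin{Thm}\label{known}
Let $N\neq 0$ be a graded $S$-module of codimension $c$ which is generated in degree $0$. Then
$$
e(N)\leq\beta_0(N)\,(\prod_{i=1}^cM_i)/c!,
$$
with equality if and only if $N$ is Cohen-Macaulay with a pure resolution.
\end{Thm}

Iyengar, Ma and Walker \cite{IMW} extended the underlying theory to modules of finite projective dimension over any $A$. For perfect modules they deduced the same bound with an additional factor $e(A)$.

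The multiplicity sees only the components of maximal dimension. To count the others, let $T_j\subseteq N$ be the largest submodule of dimension at most $n-j$. Put $a_j(N)=e(T_j)$ if $\dim(T_j)=n-j$, and $a_j(N)=0$ otherwise. Equivalently,
$$
a_j(N)=\sum_{\mathfrak p\in\Ass(N),\ \dim(A/\mathfrak p)=n-j}
\operatorname{length}\bigl(H^0_{\mathfrak p}(N_{\mathfrak p})\bigr)\,e(A/\mathfrak p).
$$
This is the {\it arithmetic degree} of $N$ in codimension $j$. We have $a_c(N)=e(N)$ for $c=\codim(N)$. If $A$ is Cohen-Macaulay, then $a_j(N)=0$ unless $c\leq j\leq\projdim(N)$. Bayer and Mumford \cite[Proposition 3.6]{BM} proved that $a_j(R)\leq\binom{\reg(R)+j}{j}$. See \cite{MV} for a refinement in terms of the Hilbert polynomial.

In the first part of this paper we prove that
\begin{equation}\label{main}
\sum_{j=c}^{\projdim(R)}\frac{j!\;a_j(R)}{M_1\cdots M_j}\leq 1,
\end{equation}
with equality if and only if $R$ is Cohen-Macaulay with a pure resolution (Theorem \ref{poly}). The term $j=c$ gives the bound of Theorem \ref{known}, and every further component, isolated or embedded, lowers that bound by an explicit amount. Each single term improves the bound of Bayer and Mumford. The proof of (\ref{main}) also works for modules and does not use Theorem \ref{known}.

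In Section \ref{bettisect} we use the whole Betti table. We show that $a_j(N)$ is at most the total multiplicity of the pure diagrams of codimension $j$ in the Boij-S\"oderberg decomposition (Theorem \ref{betti}). Up to scaling, this is optimal for every Betti table and for all $j$ at once.

In Section \ref{cisect} we change the base ring. Over a complete intersection the inequality holds for all modules, with no assumption on the projective dimension (Theorem \ref{ci}). Over a Cohen-Macaulay ring even the codimension $2$ bound $e(A/I)\leq e(A)M_1M_2/2$ can fail (Theorem \ref{counter}).

Several tools are taken from earlier work. Line bundles on products of projective spaces, and the spectral sequence which pairs them with free resolutions, come from Eisenbud and Schreyer \cite{ES}; see also \cite{EE}. The linear functional in Section \ref{bettisect} is one of those in \cite{BS12}. On the dual side of the theory, Anghel and Chindea \cite{AC} bound the degrees of the subsheaves of a vector bundle by the decomposition of its cohomology table, a result parallel to Theorem \ref{betti}. Section \ref{cisect} builds on the construction of Ulrich modules in \cite{BaHe,HUB}. The related filtration of a free module by Ulrich modules was used for length estimates in \cite[Theorem 3.8]{IMW22}.

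\section{Polynomial ring case}\label{polysect}
In this section we prove (\ref{main}). We count the components of codimension $j$ as points on a product of $j$ projective lines, and then compare the counts for $j$ and $j-1$.

Embed $S$ in $K[y_1,\ldots,y_n]$ by sending $x_k$ to the $k$-th elementary symmetric polynomial. For $0\leq j\leq n$ and an $S$-module $N$ put
$$
L_j=K(y_{j+1},\ldots,y_n),\qquad P_j=L_j[y_1,\ldots,y_j],\qquad N^{(j)}=N\otimes_SP_j .
$$
The ring $P_j$ is flat over $S$. The ring $P_{j-1}$ is obtained from $P_j$ by inverting the nonzero elements of $L_j[y_j]$.

Let $\Sh=S[x_0]$ and $Y_j=(\PP^1_{L_j})^j\supseteq\Spec P_j$. Multiplication of binary linear forms is a finite flat map $(\PP^1_K)^n\to\PP^n_K=\Proj\Sh$. Passing to the generic point of the last $n-j$ factors, we get a flat map
$$
\varphi_j\colon Y_j\to\PP^n_K\quad\text{with}\quad\varphi_j^*\Oc(1)=\Oc(1,\ldots,1).
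$$
Over the chart $x_0\neq 0$ it is the map $\Spec P_j\to\Spec S$.

For $u\in\Z^j$ let $\Lc_u(-k)=\Oc(u_1-k-1,\ldots,u_j-k-1)$ and $\chi_u(k)=\prod_{i=1}^j(u_i-k)$. If all $u_i$ are positive, we identify $H^0(Y_j,\Lc_u)$ with
$$
V_j(u)=\{f\in P_j\colon\deg_{y_i}(f)<u_i\text{ for }i=1,\ldots,j\}.
$$
If $u_1\leq\cdots\leq u_j$, and if we set $u_0=-\infty$ and $u_{j+1}=\infty$, then the K\"unneth formula gives
\begin{equation}\label{kuenneth}
\dim_{L_j}H^q(Y_j,\Lc_u(-k))=
\begin{cases}
(-1)^q\chi_u(k)&\text{if }u_q<k<u_{q+1},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{Lem}\label{degree}
Let $N$ be a graded $S$-module. The submodule $T_j^{(j)}\subseteq N^{(j)}$ satisfies
$$
j!\,a_j(N)\leq\dim_{L_j}T_j^{(j)}<\infty .
$$
In particular, for $j\geq1$ it maps to zero in $N^{(j-1)}$.
\end{Lem}
\begin{proof}
Write $L=L_j$, and let the subscript $L$ denote extension of scalars. Consider the linear forms
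$$
\ell_i=\sum_{k=1}^n(-1)^ky_i^{n-k}x_k\in S_L\qquad(i=j+1,\ldots,n).
$$
They are linearly independent by the Vandermonde determinant, and the map $S_L\to P_j$ kills the elements $\ell_i+y_i^n$. Dividing $\prod_{i\leq n}(z-y_i)$ by the monic polynomial $\prod_{i>j}(z-y_i)\in L[z]$ shows that the image of this map is the ring $P'$ of symmetric polynomials in $y_1,\ldots,y_j$ over $L$. Comparing dimensions, we get $P'=S_L/(\ell_i+y_i^n\colon i>j)$.

Since $y_i$ is transcendental over $L_i$, the form $\ell_i$ lies in the extension of a graded prime ideal of $S_{L_i}$ only if this prime contains $x_1,\ldots,x_n$. Hence, when we divide $(T_j)_L$ successively by $\ell_n,\ldots,\ell_{j+1}$, the dimension drops at each step as long as it is positive. So $(T_j)_L$ is a finite module over the polynomial ring $L[\ell_{j+1},\ldots,\ell_n]$, and its rank is $a_j(N)$. The vector space $T_j\otimes_SP'$ is its fiber at a rational point. It therefore has finite dimension at least $a_j(N)$. As $P_j$ is free of rank $j!$ over $P'$, the inequalities follow. The last assertion holds because a finite dimensional $L_j[y_j]$-module is a torsion module.
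\end{proof}

With a view to Section \ref{cisect}, we work in the following situation.

\smallskip
\noindent$(*)$ {\it $N$ is a graded $S$-module, $t_1,\ldots,t_n$ are positive integers, and $G\colon\cdots\to G_1\to G_0\to0$ is a complex of graded free $\Sh$-modules. The module $G_0$ has rank $\beta$ and is generated in degrees $\geq0$, and $G_i$ is generated in degrees $\leq t_i$ for $1\leq i\leq n$. The complex $G/(x_0-1)G$ is a resolution of the ungraded $S$-module underlying $N$.}
\smallskip

Embedding each summand $\Sh(-k)$ of $G_0$ in $\Sh$ by means of $x_0^k$ does not change $G/(x_0-1)G$. So we may and do assume that $G_0=\Sh^\beta$. For a vector $u$ of $j$ positive integers, let $W_j(u)$ be the image of $V_j(u)^\beta$ under the surjection $P_j^\beta\to N^{(j)}$, and put
$$
r_j(u)=\frac{\dim_{L_j}W_j(u)}{u_1\cdots u_j}\leq\beta .
$$

\begin{Lem}\label{reach}
Assume $(*)$, let $j\geq1$, and let $u_i=\min\{t_i,\ldots,t_j\}$ for $i=1,\ldots,j$. Then $T_j^{(j)}\subseteq W_j(u)$.
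\end{Lem}
\begin{proof}
Let $\Gc=\varphi_j^*\widetilde G\otimes\Lc_u$. A summand $\Sh(-k)$ of $G_i$ gives a summand $\Lc_u(-k)$ of $\Gc_i$. By flatness, the restriction of $\Gc$ to $\Spec P_j$ is a resolution of $N^{(j)}$.

Put $\Gc'_0=\Gc_0$ and $\Gc'_i=0$ for $i>j$. For $1\leq i\leq j$ let $\Gc'_i$ be the sum of the summands of $\Gc_i$ with $k\leq u_i$. For $i\geq2$ such a summand maps to summands $\Lc_u(-k')$ with $k'\leq\min\{u_i,t_{i-1}\}=u_{i-1}$. Hence $\Gc'$ is a subcomplex of $\Gc$. Moreover $\Gc'_j=\Gc_j$, because $u_j=t_j$.

Let $Z\subseteq\Spec P_j$ be the support of $T_j^{(j)}$. By Lemma \ref{degree} it is a finite set of closed points of $Y_j$. The cohomology with support in $Z$ of a locally free sheaf is concentrated in degree $j$. The complex $\Gc/\Gc'$ consists of locally free sheaves and is zero in homological degree $j$. Thus its hypercohomology $\HH^0_Z(\Gc/\Gc')$ vanishes, and the map
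$$
\HH^0_Z(\Gc')\to\HH^0_Z(\Gc)=H^0_Z(N^{(j)})
$$
is surjective. Its target contains $T_j^{(j)}$. Its composition with the inclusion into $N^{(j)}$ factors as
$$
\HH^0_Z(\Gc')\to\HH^0(Y_j,\Gc')\to\HH^0(\Spec P_j,\Gc)=N^{(j)} .
$$
Finally, $H^i(Y_j,\Gc'_i)=0$ for all $i\geq1$ by (\ref{kuenneth}). Therefore the map $V_j(u)^\beta=H^0(Y_j,\Gc_0)\to\HH^0(Y_j,\Gc')$ is surjective, and the assertion follows.
\end{proof}

\begin{Lem}\label{compare}
Assume $(*)$ and let $j\geq1$.
\begin{enumerate}
\item[(i)] If $u_i\leq v_i$ for all $i$, then $r_j(u)\geq r_j(v)$.
\item[(ii)] If $T_j^{(j)}\subseteq W_j(u)$ and $u'=(u_1,\ldots,u_{j-1})$, then
$$
r_j(u)\geq\frac{j!\,a_j(N)}{u_1\cdots u_j}+r_{j-1}(u').
$$
\end{enumerate}
\end{Lem}
\begin{proof}
(i): Fix all entries of $u$ except $u_i$. Write $W(s)$ for $W_j(u)$ with $u_i=s$, and put $W(0)=0$. Multiplication by $y_i$ maps $W(s)/W(s-1)$ onto $W(s+1)/W(s)$. So $\dim W(s)$ is a concave function of $s$, and $\dim W(s)/s$ is non-increasing.

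(ii): Let $\overline W$ be the image of $W_j(u)$ in $N^{(j-1)}$. Choose monomials $f_1,\ldots,f_m\in V_{j-1}(u')^\beta$ whose images form an $L_{j-1}$-basis of $W_{j-1}(u')$. The elements $y_j^sf_l$ with $0\leq s<u_j$ belong to $V_j(u)^\beta$. Since $L_{j-1}=L_j(y_j)$, their images in $\overline W$ are linearly independent over $L_j$. With Lemma \ref{degree} we obtain
\begin{equation}\label{count}
\dim_{L_j}W_j(u)\geq\dim_{L_j}T_j^{(j)}+\dim_{L_j}\overline W\geq j!\,a_j(N)+u_jm .
\end{equation}
Now divide by $u_1\cdots u_j$.
\end{proof}

\begin{Prop}\label{key}
If $(*)$ holds, then
$$
\sum_{j=0}^n\frac{j!\,a_j(N)}{t_1\cdots t_j}\leq\beta .
$$
\end{Prop}
\begin{proof}
Let $u^{[j]}$ be the vector of Lemma \ref{reach}, and put $\rho_j=r_j(u^{[j]})$. We have $u^{[j]}_i\leq t_i$ for $i\leq j$, and $u^{[j]}_i\leq u^{[j-1]}_i$ for $i<j$. Hence Lemmas \ref{reach} and \ref{compare} give
$$
\rho_j\geq\frac{j!\,a_j(N)}{t_1\cdots t_j}+\rho_{j-1}\qquad\text{for }j=1,\ldots,n .
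$$
It remains to note that $\rho_0=\dim_{L_0}N^{(0)}=\rank(N)=a_0(N)$ and $\rho_n\leq\beta$.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{poly}
Let $N\neq0$ be a graded $S$-module generated in degrees $\geq0$, with $c=\codim(N)$ and $p=\projdim(N)$. Then
$$
\sum_{j=c}^p\frac{j!\,a_j(N)}{M_1\cdots M_j}\leq\beta_0(N).
$$
For $N=R=S/I$, equality holds if and only if $R$ is Cohen-Macaulay with a pure resolution.
\end{Thm}
\begin{proof}
Let $F$ be the minimal free resolution of $N$. The inequality is Proposition \ref{key} for $G=F\otimes_S\Sh$, with $t_i=M_i$ for $i\leq p$ and $t_i=1$ for $i>p$.

Now let $N=R$, so that $\beta=1$. By Theorem \ref{known} it suffices to show that equality forces $a_j(R)=0$ for all $j>c$. Suppose that equality holds and that $a_j(R)\neq0$ for some $j>c$. Let $u=u^{[j]}$, and use the notation of Lemma \ref{compare}. Both inequalities in (\ref{count}) are then equalities.

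Since $r_{j-1}(u')<r_j(u)\leq1$, the kernel $C$ of $V_{j-1}(u')\to R^{(j-1)}$ has dimension $\kappa=u_1\cdots u_{j-1}-m>0$ over $L_{j-1}$. Let $J\subseteq P_j$ be the preimage of $T_j^{(j)}$. This ideal is extended from $S$, so it is invariant under permutations of $y_1,\ldots,y_j$. It maps to zero in $R^{(j-1)}$. The kernel of $V_j(u)\to\overline W$ is $C\cap V_j(u)$, and equality in (\ref{count}) yields
$$
C\cap V_j(u)\subseteq J\qquad\text{and}\qquad\dim_{L_j}(C\cap V_j(u))=u_j\kappa .
$$

We claim that $C$ is spanned by $C_0=C\cap L_j[y_1,\ldots,y_{j-1}]$. Choose $\kappa$ monomials in $y_1,\ldots,y_{j-1}$ such that taking their coefficients is an isomorphism $C\to L_{j-1}^\kappa$. It embeds $C\cap V_j(u)$ in the space of $\kappa$-tuples of polynomials in $y_j$ of degree $<u_j$. By the dimension count, this embedding is onto. So if $f\in C$ corresponds to a unit vector, then both $f$ and $y_j^{u_j-1}f$ lie in $V_j(u)$. Thus $f$ does not involve $y_j$, which proves the claim.

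Choose $0\neq f\in C_0$ involving as few variables as possible, and note that $f\in J$. Assume that some $y_i$ occurs in $f$. Interchanging $y_i$ and $y_j$ turns $f$ into an element $f'\in J\cap V_{j-1}(u')\subseteq C$. As $C=C_0\otimes_{L_j}L_j(y_j)$, the coefficients of $f'$ with respect to $y_j$ lie in $C_0$. They involve fewer variables than $f$, contrary to the choice of $f$. Hence $f$ is a nonzero constant and $R^{(j-1)}=0$. But $R^{(c)}$ is a localization of $R^{(j-1)}$, and $R^{(c)}\neq0$ by Lemma \ref{degree}. This is a contradiction.
\end{proof}

\begin{Cor}
Let $R=S/I\neq0$ and $p=\projdim(R)$.
\begin{enumerate}
\item[(i)] If $\codim(R)=2$, then
$$
e(R)+\sum_{j=3}^p\frac{j!\,a_j(R)}{2\,M_3\cdots M_j}\leq(M_1\cdot M_2)/2 .
$$
\item[(ii)] For $j\leq p$, the ideal $I$ has at most $(\prod_{i=1}^jM_i)/j!$ associated primes of height $j$.
\item[(iii)] $\sum_{j}a_j(R)\big/\binom{\reg(R)+j}{j}\leq1$.
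\end{enumerate}
\end{Cor}
\begin{proof}
Apply Theorem \ref{poly}. For (iii) use that $M_i\leq\reg(R)+i$.
\end{proof}

\section{Modules with a given Betti table}\label{bettisect}
In this section we find the optimal bound for $a_j(N)$ in terms of the Betti table $\beta(N)=(\beta_{i,k}(N))$ of an $S$-module $N$. We first recall the necessary facts.

A {\it degree sequence} of length $l=l(d)\leq n$ is a sequence of integers $d=(d_0<\cdots<d_l)$. We write $d\leq d'$ if $l(d)\geq l(d')$ and $d_i\leq d'_i$ for $i=0,\ldots,l(d')$. The {\it pure diagram} $\pi(d)$ has the entries
$$
\pi(d)_{i,d_i}=\frac{(-1)^i\,l!}{\prod_{k\neq i}(d_k-d_i)}\qquad(i=0,\ldots,l),
$$
and all its other entries are zero. With this normalization, a Cohen-Macaulay module with Betti table $\lambda\pi(d)$ has multiplicity $\lambda$.

\begin{Thm}[\cite{BS12,EFW,ES}]\label{decomp}
For every degree sequence $d$, some positive multiple of $\pi(d)$ is the Betti table of a Cohen-Macaulay $S$-module of codimension $l(d)$. The Betti table of a graded $S$-module $N\neq0$ has a unique expression
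$$
\beta(N)=\sum_{d\in D}\lambda_d\,\pi(d),
$$
where $D$ is a finite totally ordered set of degree sequences and the $\lambda_d$ are positive rational numbers.
\end{Thm}

We put
$$
b_j(N)=\sum_{d\in D,\ l(d)=j}\lambda_d .
$$
The decomposition need not come from a filtration of $N$. Nevertheless it controls the submodules $T_j$.

\begin{Thm}\label{betti}
Let $N\neq0$ be a graded $S$-module. Then
$$
a_j(N)\leq b_j(N)\qquad\text{for }j=0,\ldots,n .
$$
Moreover, there are an integer $m\geq1$ and a graded $S$-module $N'$ with $\beta(N')=m\beta(N)$ and $a_j(N')=m\,b_j(N)$ for all $j$.
\end{Thm}
\begin{proof}
If every $d\in D$ has length $<j$, then $\projdim(N)<j$ and $a_j(N)=0$. Otherwise let $d^*$ be the largest element of $D$ of length $\geq j$. Put $u_i=d^*_{i-1}$ for $i=1,\ldots,j$, and $u_i=\infty$ for $i>j$.

Let $F$ be the minimal free resolution of $N$, let $G=F\otimes_S\Sh$, and let $\Gc=\varphi_j^*\widetilde G\otimes\Lc_u$. Since $\varphi_j$ is flat, $\Gc$ is a resolution of a coherent sheaf $\Nc$ on $Y_j$ which restricts to $N^{(j)}$ on $\Spec P_j$. The elements of $T_j^{(j)}$ are supported at finitely many closed points, so they extend by zero to global sections. By Lemma \ref{degree},
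$$
j!\,a_j(N)\leq\dim H^0(Y_j,\Nc).
$$
Consider the spectral sequence $E_1^{-i,q}=H^q(Y_j,\Gc_i)\Rightarrow H^{q-i}(Y_j,\Nc)$ and the numbers
$$
\varepsilon_r=\sum_{q\leq i}(-1)^{i-q}\dim E_r^{-i,q}.
$$
The difference $\varepsilon_r-\varepsilon_{r+1}$ is the rank of the differential from total degree $0$ to total degree $1$. Since $\Nc$ has no cohomology in negative degrees, we get $\varepsilon_1\geq\varepsilon_\infty=\dim H^0(Y_j,\Nc)$. By (\ref{kuenneth}), and because $\chi_u$ vanishes at $u_1,\ldots,u_j$,
$$
\varepsilon_1=\sum_{i\geq0}\ \sum_{k\leq u_{i+1}}(-1)^i\chi_u(k)\,\beta_{i,k}(N).
$$

The right hand side is linear in $\beta(N)$. We evaluate it on $\pi(d)$ for $d\in D$. If $d>d^*$, then $l(d)<j$ and $d_i\geq u_{i+1}$ for all $i\leq l(d)$, so the value is $0$. If $d\leq d^*$, then $l=l(d)\geq j$ and $d_i\leq u_{i+1}$ for all $i\leq l$, so the value is
$$
(-1)^l\,l!\sum_{i=0}^l\frac{\chi_u(d_i)}{\prod_{k\neq i}(d_i-d_k)} .
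$$
The sum is a divided difference of order $l$ of the polynomial $\chi_u$, which has degree $j$ and leading coefficient $(-1)^j$. Hence the value is $j!$ for $l=j$ and $0$ for $l>j$. It follows that $\varepsilon_1=j!\,b_j(N)$, which proves the inequality.

For the second assertion choose $m$ such that each $m\lambda_d\pi(d)$ is the Betti table of a Cohen-Macaulay module, and let $N'$ be the direct sum of these modules.
\end{proof}

\begin{Rem}\label{sharp}\rm
The inequality of Theorem \ref{poly} is also optimal for modules. Let $0<t_1<\cdots<t_p$ be integers with $p\leq n$. A direct sum of Cohen-Macaulay modules with pure resolutions of the types $(0,t_1,\ldots,t_j)$, $j=0,\ldots,p$, gives equality. The terms on the left hand side can be made proportional to any prescribed positive rational numbers. We do not claim that either bound is optimal within the class of cyclic modules.
\end{Rem}

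\section{Complete intersections}\label{cisect}
In this section we extend Theorem \ref{poly} to complete intersections, and we show that it does not extend to Cohen-Macaulay rings. The following lemma is due to Backelin and Herzog \cite{BaHe}. We recall the short proof.

\begin{Lem}\label{clifford}
Let $K$ be algebraically closed, and let $f$ be a form of degree $\delta\geq1$ over $K$. Then there is a square matrix $\alpha$ of linear forms with $\alpha^\delta=f\cdot\mathrm{id}$.
\end{Lem}
\begin{proof}
Write $f=g_1+\cdots+g_m$, where each $g_k$ is a product of $\delta$ linear forms. Let $q\in K$ be a root of the $\delta$-th cyclotomic polynomial, and let $\Delta=\operatorname{diag}(1,q,\ldots,q^{\delta-1})$. Let $C_k$ be the $\delta\times\delta$ cyclic shift matrix weighted by the factors of $g_k$. Then $C_k^\delta=g_k$ and $\Delta C_k=qC_k\Delta$. The matrices $\gamma_k=\Delta^{\otimes(k-1)}\otimes C_k\otimes\mathrm{id}^{\otimes(m-k)}$ satisfy $\gamma_k^\delta=g_k$ and $\gamma_l\gamma_k=q\gamma_k\gamma_l$ for $k<l$. The Gaussian binomial coefficients $\binom{\delta}{i}_q$ vanish for $0<i<\delta$. Hence $\alpha=\sum_k\gamma_k$ satisfies $\alpha^\delta=\sum_kg_k=f$.
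\end{proof}

Let $A=Q/(f_1,\ldots,f_s)$, where $Q$ is a standard graded polynomial ring in $n+s$ variables and $f_1,\ldots,f_s$ is a regular sequence of forms of degrees $\delta_1,\ldots,\delta_s$. Then $e(A)=\delta_1\cdots\delta_s$. If $K$ is infinite, we choose a linear system of parameters $x_1,\ldots,x_n$ of $A$ and regard $S$ as a subring of $A$.

\begin{Lem}\label{ulrich}
Let $K$ be algebraically closed. There are an integer $r\geq1$ and a graded $A[x_0]$-module $U$ such that
\begin{enumerate}
\item[(i)] $U\cong\Sh^{\,r\,e(A)}$ as a graded $\Sh$-module,
\item[(ii)] $U/(x_0-1)U\cong A^r$ as an ungraded $A$-module.
\end{enumerate}
\end{Lem}
\begin{proof}
Choose $r_i\times r_i$ matrices $\alpha_i$ of linear forms with $\alpha_i^{\delta_i}=f_i$, and let $r=r_1\cdots r_s$. We let $\alpha_i$ act on the $i$-th factor of $Q^r=Q^{r_1}\otimes_Q\cdots\otimes_QQ^{r_s}$. Put
$$
\Phi=Q[x_0]^r\otimes_KK[w_1,\ldots,w_s]/(w_1^{\delta_1},\ldots,w_s^{\delta_s}),\qquad\deg(w_i)=0 .
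$$
This is a free $Q[x_0]$-module of rank $r\,e(A)$ generated in degree $0$. The operators $\alpha_i$ and $w_i$ on $\Phi$ all commute. Let $\theta_i=\alpha_i-x_0w_i$ and $U=\Phi/\sum_i\theta_i\Phi$.

The operator $f_i=\alpha_i^{\delta_i}-(x_0w_i)^{\delta_i}$ is a multiple of $\theta_i$. Hence the homology of the Koszul complex of $\theta_1,\ldots,\theta_s$ on $\Phi$ is annihilated by $(f_1,\ldots,f_s)$, an ideal of grade $s$. This free complex has length $s$, so it is acyclic by the acyclicity lemma. Thus $U$ is an $A[x_0]$-module with a linear resolution of length $s$ over $Q[x_0]$. It is therefore Cohen-Macaulay of dimension $n+1$ and has regularity $0$. It follows that $U$ is free over $\Sh$ and generated in degree $0$. Its rank is $\dim_KU_0=r\,e(A)$, which proves (i).

Modulo $x_0-1$ the relations $\theta_i$ eliminate $w_i$ in favor of $\alpha_i$. So $U/(x_0-1)U\cong Q^r/\sum_i\alpha_i^{\delta_i}Q^r=A^r$.
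\end{proof}

\begin{Thm}\label{ci}
Let $A$ be a standard graded complete intersection of dimension $n$, and let $N\neq0$ be a graded $A$-module generated in degrees $\geq0$. Let $c=\codim(N)$ and $p=\min\{n,\projdim_A(N)\}$. Then the maximal shifts of $N$ over $A$ satisfy
$$
\sum_{j=c}^p\frac{j!\,a_j(N)}{M_1\cdots M_j}\leq e(A)\,\beta_0(N).
$$
In particular, $e(N)\leq e(A)\,\beta_0(N)\,(\prod_{i=1}^cM_i)/c!$.
\end{Thm}
\begin{proof}
Extending the field preserves Betti numbers, dimensions and multiplicities, and so it does not decrease the $a_j(N)$. Hence we may assume that $K$ is algebraically closed. Let $F$ be the minimal free resolution of $N$ over $A$, and let $G=F\otimes_AU$.

By Lemma \ref{ulrich}(i), $G_i$ is a graded free $\Sh$-module with generators in the same degrees as those of $F_i$, and $G_0$ has rank $r\,e(A)\beta_0(N)$. By Lemma \ref{ulrich}(ii), $G/(x_0-1)G\cong F\otimes_AA^r$ is a resolution of $N^r$. Thus $(*)$ holds for the graded $S$-module $N^r$, with $t_i=M_i$ for $i\leq p$ and $t_i=1$ for $p<i\leq n$. Dimensions and multiplicities are the same over $S$ and over $A$, so the arithmetic degrees of this $S$-module are at least $r\,a_j(N)$. Now apply Proposition \ref{key} and divide by $r$.
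\end{proof}

For infinite $K$, tensoring the modules of Remark \ref{sharp} with $A$ shows that Theorem \ref{ci} is sharp over every complete intersection.

The result of Iyengar, Ma and Walker quoted in the introduction suggests that the bound for $e(N)$ might hold over all Cohen-Macaulay rings. This is not the case.

\begin{Thm}\label{counter}
Over every field $K$ there are a standard graded Cohen-Macaulay algebra $A$ of dimension $2$ and a graded quotient $R$ of $A$ of codimension $2$, with $M_1=7$ and $M_2=8$, such that
$$
e(R)=\frac{253}{252}\cdot e(A)\,(M_1\cdot M_2)/2 .
$$
\end{Thm}
\begin{proof}
Grade $C=K[\xi^2,\xi^7,\eta^2,\eta^7]\subseteq K[\xi,\eta]$ by total degree, and let $B$ be the Veronese subring with $B_k=C_{9k}$. The ring $K[\xi^2,\xi^7]$ has a monomial basis over $K[\xi^9]$ with one exponent in each residue class modulo $9$. Hence $B$ is free of rank $9$ over $K[\xi^9,\eta^9]$, and $\xi^9,\eta^9\in B_1$.

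Similarly, $C$ is free over $K[\xi^7,\eta^7]$ with basis $\xi^{2a}\eta^{2b}$, where $0\leq a,b\leq6$. So the ideal $J=(\xi^7,\eta^7)^9C$ has the Hilbert-Burch resolution
$$
0\to C(-70)^9\to C(-63)^{10}\to C\to C/J\to0 .
$$
Taking the components whose degree is divisible by $9$, we get an exact sequence
$$
0\to E^9\to B(-7)^{10}\to B\to B/I\to0,
$$
where $I=J\cap B$ and $E_k=C_{9k-70}$. The only monomials of $C$ outside $(\xi^2,\eta^2)C$ are $1$, $\xi^7$, $\eta^7$ and $\xi^7\eta^7$. None of them has degree congruent to $2$ modulo $9$. Therefore the $B$-module $E$ is generated by $\xi^2,\eta^2\in E_8$. It follows that $B/I$ has $M_1=7$ and $M_2=8$.

A $K$-basis of $C/J$ consists of the products of the $\xi^{2a}\eta^{2b}$ above with the monomials of degree $i\leq8$ in $\xi^7,\eta^7$. Such a product has degree $2(a+b)+7i\equiv2(a+b-i)\pmod 9$. So it belongs to $B$ exactly when $i$ is the remainder of $a+b$ modulo $9$, and for this $i$ there are $i+1$ monomials. Exactly ten pairs $(a,b)$ satisfy $a+b\geq9$. Hence
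$$
\dim_K(B/I)=\sum_{a,b=0}^6(a+b+1)-9\cdot10=343-90=253 .
$$

It remains to pass to a standard graded ring. Let $g_1,\ldots,g_m$ be homogeneous algebra generators of $B$, of positive degrees $k_1,\ldots,k_m$, and put
$$
A=B[z_1,\ldots,z_m]/(z_1^{k_1}-g_1,\ldots,z_m^{k_m}-g_m),\qquad\deg(z_i)=1 .
$$
Then $A$ is generated by the $z_i$, and it is free over $B$ of rank $\rho=k_1\cdots k_m$. So $A$ is Cohen-Macaulay of dimension $2$ with $e(A)=9\rho$. The minimal free resolution of $R=A/IA$ is obtained from that of $B/I$ by tensoring with $A$. Thus $M_1=7$, $M_2=8$ and $e(R)=\dim_K(R)=253\rho$, while $e(A)M_1M_2/2=252\rho$.
\end{proof}

\begin{Rem}\rm
By \cite{IMW}, the module $R$ in Theorem \ref{counter} must have infinite projective dimension. We do not know whether Theorem \ref{ci} holds over all Gorenstein rings.
\end{Rem}

\end{document}
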